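\documentclass[11pt,letterpaper]{amsart}
\usepackage{enumitem,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\A}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\Om}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[A short proof for water waves with general vorticity]{A short proof of global bifurcation for steady gravity water waves with general vorticity}
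\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76B15 (primary), 35B32, 35R35, 76B47}

\begin{abstract}
We give a short proof of the theorem of Wahl\'en and Weber on large-amplitude periodic gravity waves with arbitrary vorticity, which permits stagnation points, critical layers, and overhanging profiles. We keep their fixed-point equation and replace its analysis. A barrier depending only on depth gives the a priori bounds and sharpens the unboundedness alternative. The nodal analysis is reduced to the simplicity of a lowest eigenvalue. It needs neither a local expansion nor a corner-point lemma, and it also identifies the laminar flows to which the branch can return.
\end{abstract}

\maketitle

\section{Introduction}
Steady water waves are traveling solutions of the incompressible Euler equations with a free surface. We consider two-dimensional periodic waves above a flat bed, with gravity as the restoring force. A basic question is how far a family of small waves on a shear flow can be continued, and what shape its members have.

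For irrotational flows, surveyed in \cite{Toland}, the question has long been studied by complex analysis. With vorticity, the first global result is that of Constantin and Strauss \cite{CS}, whose coordinates require a unidirectional flow. Critical layers become accessible if one rescales the vertical variable instead \cite{Wahlen,EEW,Varholm}, as long as the surface is a graph. Conformal coordinates remove that restriction too. They were used for constant vorticity in \cite{CV,CSV,HW}, and Cadiot and Haziot \cite{CH} have recently proved that overhanging waves occur on such a branch.

General vorticity was treated by Wahl\'en and Weber \cite{WW}. They wrote the problem as ``identity plus compact'' and applied Rabinowitz's theorem. Related constructions have since been given for solitary waves \cite{CWZ} and for waves of variable period \cite{KM}. Much of the work in \cite{WW} lies in two later steps. The a priori bounds come from a chain of Schauder and interpolation estimates, which closes when the surface elevation is bounded in $C^{0,\delta}$ with $\delta>5/6$. The nodal analysis, modeled on \cite{CSV}, has three parts: an expansion of the local curve, a continuation argument based on Serrin's corner-point lemma, and a rescaling argument at a point of return to the laminar flows. Kozlov \cite{Koz23} gave another version of the continuation argument. It uses the Robin condition satisfied by the vertical velocity, together with corner asymptotics and unique continuation.

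In this paper we keep the operator of \cite{WW}, written as a holomorphic exponential, and simplify both steps. For the bounds, we compare the stream function with an explicit function of depth. This works for every $\delta>0$ and needs the vorticity only in $L^1$. For the nodal analysis, we regard the vertical velocity as an eigenfunction, with eigenvalue $0$, of a Robin problem on half a period. We then follow the property that $0$ is the \emph{lowest} eigenvalue. It is closed by continuity and open by simplicity, and it makes sense at laminar flows as well. One short lemma therefore covers the start of the branch, its continuation, and its possible return. Principal eigenvalues are a classical tool in bifurcation theory \cite{Rab}, and their link with the sign of the vertical velocity is used in \cite{Koz24} for waves already known to be monotone. Here we use that link to prove the monotonicity. No result of \cite{WW} is assumed.

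Section \ref{sec:prelim} sets up the problem, and Section \ref{sec:reform} establishes the properties of the operator. Section \ref{sec:local} derives the bifurcation hypothesis from the dispersion relation. Section \ref{sec:global} contains the global theorem and the nodal analysis. The abstract theorem that we use is stated in Appendix \ref{app}.

We close with an informal statement. The precise versions are Theorems \ref{thm:global} and \ref{thm:nodal}, which correspond to \cite[Theorems 5.1 and 5.6]{WW}.

\begin{theorem*}
Let the vorticity function have a bounded derivative, and suppose that small waves bifurcate from a laminar flow with an odd crossing number. Then they belong to a connected set of water waves for which at least one of the following is true:
\begin{itemize}
\item The bifurcation parameter, or every H\"older norm of the surface elevation, or every $L^p$ norm of the vorticity is unbounded.
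\item The set returns to a second laminar solution.
\item The speed at a highest point of the surface comes arbitrarily close to zero.
\item The conformal map degenerates.
\item A limiting surface intersects itself.
\item A limiting surface touches the bed.
\end{itemize}
Under condition \eqref{eq:strong}, every wave is strictly monotone in height between crest and trough, the second and the last alternative are impossible, and self-intersections lie vertically above troughs. This covers all affine vorticity functions of non-positive slope, and in particular constant vorticity.
\end{theorem*}

\section{Statement of the problem and preliminaries}\label{sec:prelim}
\subsubsection*{Some notation}
We fix $g,h,L>0$ and $\alpha\in(0,1)$, and put $\nu\coloneqq2\pi/L$. Points of the strip $\Omega_h\coloneqq\R\times(-h,0)$ are written $z=x+iy$. The lines $y=0$ and $y=-h$ are its \emph{top} and \emph{bottom}. All function spaces on $\R$ or $\Omega_h$ consist of $L$-periodic functions. The indices $\e$ and $0$ stand for evenness in $x$ and zero mean, and a star denotes one period of a domain. Maximum principles and the $L^p$ and Schauder theories for $\Delta$ are used as in \cite{GT}.

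\subsubsection*{The equations}
The vorticity function satisfies $\gamma\in C^{1,1}_{\mathrm{loc}}(\R)$ and $\|\gamma'\|_\infty<\infty$. We seek an $L$-periodic domain $\Omega$ in the $(X,Y)$-plane, lying between the bed $Y=0$ and a simple curve $S$, and a periodic stream function $\Psi$ such that
\begin{equation}\label{eq:phys}
\begin{aligned}
\Delta\Psi&=-\gamma(\Psi)&&\text{in }\Omega,\\
\Psi=0,\quad\tfrac12|\nabla\Psi|^2+g(Y-h)&=Q&&\text{on }S,\\
\Psi&=-m&&\text{on }Y=0,
\end{aligned}
\end{equation}
for some constants $Q$ and $m$.

\subsubsection*{The conformal map}
To $w=\sum_{k\ge1}w_k\cos(k\nu x)\in C^{1,\alpha}_{0,\e}(\R)$ we associate
\[
H(z)=U+iV\coloneqq z+ih+\sum_{k\ge1}w_k\frac{\sin(k\nu(z+ih))}{\sinh(k\nu h)},\qquad G\coloneqq H'=V_y+iV_x.
\]
Thus $V=w+h$ on the top and $V=0$ on the bottom. Moreover, $U=0$ on $x=0$ and $U=L/2$ on $x=L/2$, and $G$ has mean $1$ on each horizontal line. The surface is the curve $x\mapsto H(x)$. We call $w$ \emph{admissible} if this curve is injective, $G\ne0$ on the top, and $w>-h$. This is an open condition. If it holds, the argument principle shows that $H$ maps $\Omega_h$ conformally onto the domain $\Omega$ between bed and surface, and homeomorphically up to the boundary; see \cite[Theorem 2.2 and its proof]{CV}.

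\subsubsection*{Trivial solutions}
For $\lambda\in\R$, let $\psi^\lambda(y)$ solve
\[
\psi^\lambda_{yy}=-\gamma(\psi^\lambda)\ \text{ on }[-h,0],\qquad\psi^\lambda(0)=0,\quad\psi^\lambda_y(0)=\lambda.
\]
This is a laminar flow with $m=m(\lambda)\coloneqq-\psi^\lambda(-h)$ and $Q=\lambda^2/2$. In general we take $m=m(\lambda)$ and write
\[
\psi\coloneqq\psi^\lambda+\phi,\qquad Q=q+\lambda^2/2,\qquad B\coloneqq2q+\lambda^2-2gw,
\]
where $\psi$ stands for $\Psi\circ H$. The unknown is $\xi=(\lambda,q,w,\phi)$. We call $\xi$ \emph{trivial} if $(q,w,\phi)=0$, and \emph{flat} if $w\equiv0$.

\subsubsection*{The functional-analytic setting}
For $0<\beta<1$, let $\HH^\beta$ be the real Banach algebra of holomorphic functions $A\in C^{0,\beta}(\overline{\Omega_h})$ that are real on the bottom and satisfy $A(-\bar z)=\overline{A(z)}$. These functions are also real on $x=0$ and on $x=L/2$. Let $\E r$ be the one whose real part on the top is the even function $r$, so that
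\[
\E\cos(k\nu x)=\cos(k\nu(z+ih))/\cosh(k\nu h),\qquad k\ge0.
\]
We use Privalov's theorem on conjugate functions in the following form (see \cite[Section 3]{CV} for the strip). The map $\E\colon C^{0,\beta}_\e(\R)\to\HH^\beta$ is an isomorphism and is also bounded in the $C^{1,\beta}$ norms, and
\begin{equation}\label{eq:iso}
\R\times C^{1,\alpha}_{0,\e}(\R)\to\HH^\alpha,\qquad(q,w)\mapsto q+G-1,
\end{equation}
is an isomorphism. We identify the two spaces in \eqref{eq:iso} and put
\[
\X\coloneqq\HH^\alpha\times\{\phi\in C_\e(\overline{\Omega_h}):\phi=0\text{ on the top and the bottom}\}.
\]

\subsubsection*{The nonlinear operator}
For $\xi\in\R\times\X$, let $\A$ be the solution of
\[
\Delta\A=\gamma(\psi^\lambda)-\gamma(\psi^\lambda+\phi)|G|^2\ \text{ in }\Omega_h,\qquad\A=0\ \text{ on }\partial\Omega_h.
\]
By the $L^p$ theory, $\A\in C^{1,\beta}(\overline{\Omega_h})$ for every $\beta<1$. Let $\Om$ be the open set of those $\xi$ for which $G\ne0$, $\lambda+\A_y\ne0$, and $B>0$ on the top. On $\Om$ we define
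\begin{equation}\label{eq:F}
R\coloneqq\frac{|\lambda+\A_y(\cdot,0)|}{\sqrt B},\qquad F(\xi)\coloneqq\big(G-e^{\E\ln R},\ \phi-\A\big)\in\X.
\end{equation}
A \emph{solution} is a zero of $F$ in $\Om$, and closures of sets of solutions are taken in $\Om$. Every trivial point with $\lambda\ne0$ is a solution.

\section{On the reformulation}\label{sec:reform}
Two lemmas contain all that we need to know about $F$.

\begin{lemma}\label{lem:sol}
For every solution, $G$ has no zero in $\overline{\Omega_h}$ and is positive on the lines $x=0$, $x=L/2$, and $y=-h$. Furthermore,
\begin{equation}\label{eq:strip}
\Delta\psi=-\gamma(\psi)|G|^2\ \text{ in }\Omega_h,\qquad\psi_y^2=B|G|^2\ \text{ on the top}.
\end{equation}
The pair $(G,\psi)$ lies in $C^{1,\alpha}(\overline{\Omega_h})\times C^{2,\alpha}(\overline{\Omega_h})$ and depends continuously on the solution in the norm of $C^1\times C^2$. If $w$ is admissible, then $\Psi=\psi\circ H^{-1}$ solves \eqref{eq:phys}.
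\end{lemma}
\begin{proof}
The identity $G=e^{\E\ln R}$ gives the first assertion, as well as $|G|=R$ on the top. Together with $\phi=\A$ this yields \eqref{eq:strip}, which for admissible $w$ becomes \eqref{eq:phys} under the conformal change of variables. Since $\phi=\A\in C^{1,\alpha}$ and $G\in C^{0,\alpha}$, Schauder's estimate gives $\psi\in C^{2,\alpha}$. Hence $\ln R\in C^{1,\alpha}$, and so $G\in C^{1,\alpha}$. These bounds are locally uniform, and continuity follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{lemma}\label{lem:compact}
We have $F(\xi)=(q,w,\phi)-\M(\xi)$, where $\M\colon\Om\to\X$ is of class $C^1$ and each point of $\Om$ has a neighborhood with relatively compact image under $\M$.
\end{lemma}
\begin{proof}
By \eqref{eq:iso}, $\M=(q-1+e^{\E\ln R},\A)$. Fix $\beta\in(\alpha,1)$. The right-hand side of the equation for $\A$ is a $C^1$ map into $C(\overline{\Omega_h})$. Thus $\A$ is a $C^1$ map into $C^{1,\beta}(\overline{\Omega_h})$, and $\ln R$ is a $C^1$ map into $C^{0,\beta}_\e(\R)$. Consequently $\M$ is $C^1$ with values in $\HH^\beta\times C^{1,\beta}(\overline{\Omega_h})$, which embeds compactly in $\HH^\alpha\times C(\overline{\Omega_h})$.
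\end{proof}

\begin{remark}\label{rem:same}
The operator $F$ is that of \cite{WW}. In their notation, on the top,
\[
U=x+\mathcal C_h^Lw,\qquad|G|=\mathcal K(w),\qquad e^{\E\ln R}=R\,e^{i(\mathcal C_h^L)^{-1}\mathcal P\ln R}.
\]
The inverse of \eqref{eq:iso} takes the mean of the real part and the primitive of the imaginary part. It turns the first component of \eqref{eq:F} into their first two components. They measure $\phi$ in $C^{0,\alpha}\cap H^1$. Since $\A$ is a $C^1$ map into $C^{1,\beta}$, this choice affects neither the solutions, nor their topology, nor the crossing number defined next.
\end{remark}

\section{Local bifurcation}\label{sec:local}
Let $T_\lambda\coloneqq F_{(q,w,\phi)}(\lambda,0,0,0)$, which is a compact perturbation of the identity. If it is invertible, its Leray--Schauder index is $\ind T_\lambda=(-1)^n$, where $n$ counts the negative eigenvalues with algebraic multiplicity. The index is locally constant and multiplicative, and for a block triangular operator it is the product of the indices of the diagonal blocks. We say that $T_\lambda$ has an \emph{odd crossing number} at $\lambda_0$ if it is invertible for $\lambda\ne\lambda_0$ near $\lambda_0$ and its index differs on the two sides.

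For $k\ge0$ and $\lambda\ne0$, let $b_k=b_k^\lambda$ solve
\begin{equation}\label{eq:b}
b_k''+(\gamma'(\psi^\lambda)-k^2\nu^2)b_k=0,\qquad b_k(-h)=0,\quad b_k(0)=1.
\end{equation}
It exists precisely when this equation has no nonzero solution vanishing at both ends. The dispersion relation is $d_k(\lambda)=0$, where
\[
d_k(\lambda)\coloneqq b_k'(0)-\sigma^\lambda,\qquad\sigma^\lambda\coloneqq g/\lambda^2-\gamma(0)/\lambda,
\]
and $d_k(\lambda)\coloneqq\infty$ if $b_k$ does not exist.

\begin{proposition}\label{prop:cross}
Let $\lambda_0\ne0$. Suppose that $b_0^{\lambda_0}$ exists, that $d_k(\lambda_0)=0$ for exactly one $k=k_0\ge1$, and that $d_{k_0}$ changes sign strictly at $\lambda_0$. Then $T_\lambda$ has an odd crossing number at $\lambda_0$.
\end{proposition}

These hypotheses follow from those of \cite[Theorem 4.1]{WW}, where $d_{k_0}'(\lambda_0)\ne0$ is required.

\begin{proof}
Let $W$ be the harmonic function equal to $w$ on the top and to $0$ on the bottom. Differentiating \eqref{eq:F}, we see that $T_\lambda(q,w,\phi)=(\E r,0)$ means
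\begin{align*}
\Delta\phi+\gamma'(\psi^\lambda)\phi+2\gamma(\psi^\lambda)W_y&=0&&\text{in }\Omega_h,\\
W_y-\lambda^{-1}\phi_y-\lambda^{-2}(gw-q)&=r&&\text{on the top}.
\end{align*}
The usual good unknown $\theta\coloneqq\phi-\psi^\lambda_yW$ (see \cite{Lannes,EEW,WW}) vanishes on the bottom and equals $-\lambda w$ on the top. In terms of $\theta$, the two equations read
\begin{equation}\label{eq:theta}
\Delta\theta+\gamma'(\psi^\lambda)\theta=0,\qquad\lambda^{-2}q-\lambda^{-1}(\theta_y-\sigma^\lambda\theta)|_{y=0}=r.
\end{equation}
Split $\X=\R v\oplus\X'$, where $v\coloneqq(0,\cos(k_0\nu x),0)$ and $\X'\coloneqq\{w_{k_0}=0\}$. Under \eqref{eq:iso} we have $(\E\cos(k_0\nu x),0)=cv$ with $c>0$. For $\lambda$ near $\lambda_0$, the choice $q=0$, $\theta=-\lambda b_{k_0}(y)\cos(k_0\nu x)$ in \eqref{eq:theta} gives an element $v_\lambda\in v+\X'$ with
\[
T_\lambda v_\lambda=c\,d_{k_0}(\lambda)\,v.
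\]
The map that sends $v$ to $v_\lambda$ and fixes $\X'$ has index $1$. Composed with it, $T_\lambda$ becomes block triangular. The diagonal blocks are $c\,d_{k_0}(\lambda)$ and the compression $T'_\lambda$ of $T_\lambda$ to $\X'$.

It remains to show that $T'_{\lambda_0}$ is injective, for then it is invertible and $\ind T_\lambda=\sgn d_{k_0}(\lambda)\ind T'_{\lambda_0}$. An element of its kernel satisfies \eqref{eq:theta} with $r$ a multiple of $\cos(k_0\nu x)$. Each cosine coefficient $\theta_k(y)$ solves the differential equation in \eqref{eq:b} and vanishes at $-h$. For $k=0$ and $k=k_0$ it vanishes also at $0$, so it is zero because $b_k$ exists. This gives $q=0$ as well. For all other $k$ we have $\theta_k'(0)=\sigma^{\lambda_0}\theta_k(0)$, and $d_k(\lambda_0)\ne0$ forces $\theta_k=0$. Hence $\theta$, $w$, and $\phi$ vanish.
\end{proof}

\section{Global bifurcation}\label{sec:global}
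\subsection{General conclusions}
Let $\xi_0\coloneqq(\lambda_0,0,0,0)$ with $\lambda_0\ne0$. Consider the set formed by $\xi_0$ and all nontrivial admissible solutions, and let $\Cc$ be its connected component containing $\xi_0$. Every point of $\Cc$ gives a solution of \eqref{eq:phys}, and any curve of small waves issuing from $\xi_0$ lies in $\Cc$.

\begin{theorem}\label{thm:global}
If $T_\lambda$ has an odd crossing number at $\lambda_0$, then at least one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item along some sequence in $\Cc$,
\begin{enumerate}[label=(\alph*)]
\item $|\lambda|\to\infty$, or
\item $\|w\|_{C^{0,\delta}}\to\infty$ for every $\delta\in(0,1]$, or
\item $\|\gamma(\Psi)\|_{L^p(\Omega^*)}\to\infty$ for every $p\ge1$;
\end{enumerate}
\item $\overline\Cc$ contains a point $(\bar\lambda,0,0,0)$ with $\bar\lambda\ne\lambda_0$;
\item $\inf_\Cc\min_\R B=0$;
\item $\inf_\Cc\min_\R|G(\cdot,0)|=0$;
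\item $\overline\Cc$ contains a solution for which $x\mapsto H(x)$ is not injective;
\item $\overline\Cc$ contains a solution with $\min w=-h$.
\end{enumerate}
\end{theorem}

The proof rests on the following estimate.

\begin{lemma}\label{lem:bound}
Let $\delta\in(0,1)$ and $K\ge1$. The solutions with
\[
|\lambda|+\|w\|_{C^{0,\delta}}+\iint_{\Omega_h^*}|\gamma(\psi)||G|^2\le K,\qquad B,\ |G|\ge1/K\ \text{ on the top},
\]
form a compact set.
\end{lemma}
\begin{proof}
Put $N\coloneqq\max|G|\ge1$ and $J\coloneqq1+\max|\psi|$. Constants $C$ do not depend on the solution. Extend $H$ by reflection in the bottom. Then the maximum principle shows that $N$ is attained on the top.

For $x_0\in\R$, the harmonic function $\Real(i(z-x_0))^\delta$ is comparable to $|z-x_0|^\delta$ in the lower half-plane. A fixed multiple of it dominates $|V(z)-V(x_0)|$ on the boundary of the doubled strip, and hence inside. The interior gradient estimate on the disc of radius $|y|$ about $x_0+iy$ therefore gives $|G|\le C|y|^{\delta-1}$ in $\Omega_h$. It follows that
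\begin{equation}\label{eq:Gbound}
|G|^2=|G|^{1-\delta}|G|^{1+\delta}\le CN^{1-\delta}|y|^{\delta^2-1}.
\end{equation}

The function $\tilde\psi\coloneqq\psi-m(\lambda)y/h$ vanishes on $\partial\Omega_h$. Its Laplacian $-\gamma(\psi)|G|^2$ is bounded by $K$ in $L^1$ and by $CJN^2$ in $L^\infty$. With $s\coloneqq1+4/\delta$, the $L^p$ theory, Sobolev's embedding, and H\"older's inequality give
\[
J\le C+C\|\Delta\tilde\psi\|_{L^{s/(s-1)}(\Omega_h^*)}\le C(JN^2)^{1/s},\qquad\text{that is,}\qquad J\le CN^{\delta/2}.
\]
In view of \eqref{eq:Gbound}, we obtain $|\Delta\tilde\psi|\le CN^{1-\delta/2}|y|^{\delta^2-1}$. The barrier
\[
\chi(y)\coloneqq h^{\delta^2}|y|-|y|^{1+\delta^2}
\]
vanishes on $\partial\Omega_h$ and satisfies $-\chi''=\delta^2(1+\delta^2)|y|^{\delta^2-1}$. By the maximum principle, $|\tilde\psi|\le CN^{1-\delta/2}\chi$. Now Bernoulli's condition in \eqref{eq:strip} yields
\[
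N\le\sqrt K\max_\R|\psi_y(\cdot,0)|\le CN^{1-\delta/2}.
\]
So $N$ and $J$ are bounded.

Fix $\beta\in(\alpha,1)$. Then $\phi=\A$ is bounded in $C^{1,\beta}$, and $w$ is bounded in $C^{0,1}$. By \eqref{eq:strip}, $B$, and thus $q$, is bounded, and $|\psi_y|\ge K^{-3/2}$ on the top. Hence $G=e^{\E\ln R}$ is bounded in $\HH^\beta$. The set is therefore relatively compact in $\R\times\X$. Its limit points lie in $\Om$ by the three lower bounds, and so they belong to the set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Choose $\eta>0$ such that $T_\lambda$ is invertible for $0<|\lambda-\lambda_0|<\eta$. Let $\mathcal U$ be the open set of admissible points of $\Om$, with the trivial points satisfying $|\lambda-\lambda_0|\ge\eta$ removed. By the implicit function theorem, no trivial point of $\mathcal U$ other than $\xi_0$ is a limit of nontrivial solutions. Thus $\Cc$ is the component in Theorem \ref{thm:rab}, which applies by Lemma \ref{lem:compact}. It contains no second trivial point, so it is not compact.

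Suppose that all alternatives fail. Then $\lambda$ is bounded on $\Cc$. So is $\|w\|_{C^{0,\delta}}$ for some $\delta\in(0,1)$, since otherwise points with $\|w\|_{C^{0,1/n}}\ge n$ would give (i)(b). In particular, the area of $\Omega^*$, which is at most $L(h+\max w)$, is bounded. By H\"older's inequality and the failure of (i)(c), the quantity
\[
\|\gamma(\Psi)\|_{L^1(\Omega^*)}=\iint_{\Omega_h^*}|\gamma(\psi)||G|^2
\]
is bounded too. As (iii) and (iv) fail, Lemma \ref{lem:bound} shows that $\overline\Cc$ is compact. As (ii), (v), and (vi) fail, every point of $\overline\Cc$ other than $\xi_0$ is nontrivial and admissible. Hence $\Cc=\overline\Cc$ is compact, a contradiction.
\end{proof}

\begin{remark}
The continuum in \cite[Theorem 5.1]{WW} is the component of $\xi_0$ in the closure of the nontrivial admissible solutions, so it contains $\overline\Cc$. By Remark \ref{rem:same}, Theorem \ref{thm:global} implies that result, which has $\delta>5/6$ in (i)(b) and $p>1$ in (i)(c).
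\end{remark}

\subsection{Further conclusions under a spectral assumption}
In the situation of Proposition \ref{prop:cross} we may take $k_0=1$, on replacing $L$ by $L/k_0$. The spectral assumption is then
\begin{equation}\label{eq:spec}
d_1(\lambda_0)=0\quad\text{and}\quad b_1^{\lambda_0}>0\ \text{ on }(-h,0].
\end{equation}

\subsubsection*{An eigenvalue problem}
Consider any solution, admissible or not. By Lemma \ref{lem:sol}, $H$ is a local diffeomorphism up to the boundary, so derivatives with respect to $X$ and $Y$ make sense on $\overline{\Omega_h}$. Define
\[
f\coloneqq-\psi_X=\frac{V_x\psi_y-V_y\psi_x}{|G|^2},\qquad P\coloneqq\tfrac12(\psi_X^2+\psi_Y^2)+gV,
\]
and let $a\coloneqq\gamma'(\psi)|G|^2$ and $\sigma\coloneqq P_y(\cdot,0)/B$. The function $f$ is the vertical velocity. It lies in $C^1(\overline{\Omega_h})$, and in $C^2(\Omega_h)$ by interior regularity. On the top,
\begin{equation}\label{eq:ftop}
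f=w'\psi_y/|G|^2.
\end{equation}
On the rectangle $\RR\coloneqq(0,L/2)\times(-h,0)$ we claim that
\begin{equation}\label{eq:robin}
\begin{gathered}
\Delta f+af=0\ \text{ in }\RR,\qquad f_y=\sigma f\ \text{ on the top},\\
f=0\ \text{ on the other three sides}.
\end{gathered}
\end{equation}
The first equation is the $X$-derivative of $\psi_{XX}+\psi_{YY}=-\gamma(\psi)$. The last holds because $V_x=\psi_x=0$ on those sides. Along the top, $P$ and $\psi$ are both constant, so that $dP=(P_y/\psi_y)\,d\psi$ there. Evaluation on $\partial_X$ gives
\[
\frac{P_y}{\psi_y}f=-P_X=\psi_Xf_X+\psi_Yf_Y=\frac{\psi_yf_y}{|G|^2},
\]
which is the Robin condition by \eqref{eq:strip}. (Compare \cite[Section 2]{Koz23}.)

Let $\mu_1\le\mu_2\le\dotsb$ be the eigenvalues in $L^2(\RR)$ of the form
\[
\iint_\RR(|\nabla u|^2-au^2)\,dx\,dy-\int_0^{L/2}\sigma\,u(x,0)^2\,dx,
\]
defined for those $u\in H^1(\RR)$ that vanish on the three sides other than the top. By \eqref{eq:robin}, \emph{$0$ is an eigenvalue whenever $f\not\equiv0$}. By \eqref{eq:ftop}, this is the case for every non-flat solution. We need three standard facts.
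\begin{enumerate}[label=(E\arabic*)]
\item Each $\mu_j$ depends continuously on the solution. Indeed, $a$ and $\sigma$ do so in the supremum norm by Lemma \ref{lem:sol}, and the min-max principle and the trace inequality apply.
\item Eigenfunctions for $\mu_1$ have a strict sign in $\RR$, and $\mu_1<\mu_2$. Indeed, if $u$ minimizes the Rayleigh quotient, then so does $|u|$, which is positive by the strong maximum principle. No two such functions are orthogonal.
\item If $w\equiv0$ and $\psi=\psi^{\bar\lambda}$, then $\mu_1=0$ if and only if \eqref{eq:spec} holds with $\bar\lambda$ in place of $\lambda_0$. Indeed, here $a=\gamma'(\psi^{\bar\lambda})$ and $\sigma=\sigma^{\bar\lambda}$. Separation of variables shows that the first eigenfunction is $b(y)\sin(\nu x)$, where $b$ is the positive eigenfunction of the corresponding problem on $[-h,0]$.
\end{enumerate}

\subsubsection*{Nodal analysis}
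Let $\mathfrak N$ be the closure of the set of non-flat solutions. The next lemma is the only continuation argument that we need.

\begin{lemma}\label{lem:clopen}
The set $\{\mu_1=0\}$ is open and closed in $\mathfrak N$.
\end{lemma}
\begin{proof}
It is closed by (E1). Also by (E1), the product $\mu_1\mu_2$ is continuous. Near a point where $\mu_1=0$, we have $\mu_2>0$ by (E1) and (E2). At a non-flat solution in this neighborhood, $0$ is an eigenvalue, and it can only be $\mu_1$. So $\mu_1\mu_2$, and hence $\mu_1$, vanishes on all points of $\mathfrak N$ in the neighborhood.
\end{proof}

The shape of a wave can now be read off from the single condition $\mu_1=0$. Note that the shift $x\mapsto x+L/2$ maps solutions to solutions.

\begin{lemma}\label{lem:shape}
Let a solution satisfy $\mu_1=0$ and $f\not\equiv0$. Then $f$ has a strict sign on $(0,L/2)\times(-h,0]$ and, after a shift by $L/2$ if necessary,
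\begin{equation}\label{eq:nodal}
\begin{gathered}
w'<0\ \text{ on }(0,L/2),\qquad w''(0)<0<w''(L/2),\qquad w>-h,\\
U(\cdot,0)>0\ \text{ on }(0,L/2),\qquad U_x(0,0)>0,\qquad U_x(L/2,0)>0.
\end{gathered}
\end{equation}
The solution is admissible if and only if $U(\cdot,0)<L/2$ on $(0,L/2)$. If it is a limit of admissible solutions, then $U(\cdot,0)\le L/2$ on $(0,L/2)$, and all self-intersections lie vertically above troughs.
\end{lemma}
\begin{proof}
By (E2), one of the functions $\pm f$ is positive in $\RR$; call it $u$. Choose $\kappa$ so large that $\kappa^2-\nu^2>\|a\|_\infty$ and $\kappa>\|\sigma\|_\infty$. Hopf's lemma on the two vertical sides gives $c>0$ such that
\[
\zeta\coloneqq u-c\,e^{-\kappa y}\sin(\nu x)
\]
is non-negative on $[0,L/2]\times\{-h/2\}$. Moreover, $\zeta=0$ on the vertical sides, $\Delta\zeta\le(\kappa^2-\nu^2)\zeta$ in $\RR$, and $\zeta_y\ge-\kappa\zeta$ on the top. Hence $\zeta$ has no negative minimum on $[0,L/2]\times[-h/2,0]$, and $u(x,0)\ge c\sin(\nu x)$. By \eqref{eq:ftop}, after a shift if necessary,
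\[
w'(x)\le-c'\sin(\nu x)\quad\text{on }[0,L/2]
\]
with $c'>0$. Since $w'$ vanishes at both ends, this proves the claims on $w'$ and $w''$.

By Lemma \ref{lem:sol}, $U_x=V_y=G>0$ on the three sides of $\RR$ other than the top. This gives the claims on $U_x$, and also
\[
h+\min w=V(L/2,0)=\int_{-h}^0V_y(L/2,y)\,dy>0.
\]
The harmonic function $U_y=-V_x$ vanishes on these three sides and is non-negative on the top, hence in $\RR$. Thus $U(x,0)\ge U(x,-h)>0$ for $0<x<L/2$.

By monotonicity, $w(x)=w(\tilde x)$ only if $\tilde x\equiv\pm x$ modulo $L$. Since $U(jL\pm x,0)=jL\pm U(x,0)$, the self-intersections are therefore, up to symmetry, the points $H(x)$ with $0<x<L/2$ and $U(x,0)\in(L/2)\mathbb Z$. As $U(\cdot,0)$ starts at $0$ and is then positive, the criterion for admissibility follows.

Finally, suppose that $U(x,0)>L/2$ for some $x\in(0,L/2)$. Then the same is true for all nearby solutions. For each of them, $U(x_1,0)=L/2$ at some $x_1\in(0,x)$, so that $H(x_1)=H(L-x_1)$. Thus a limit of admissible solutions has $U(\cdot,0)\le L/2$ on $(0,L/2)$, and it can meet itself only on the lines $X\in L/2+L\mathbb Z$.
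\end{proof}

\subsubsection*{Returning to a laminar flow}
Consider the condition
\begin{equation}\label{eq:weak}
\sup\gamma'<\pi^2/h^2.
\end{equation}
By Poincar\'e's inequality, it implies that no nonzero solution of the differential equation in \eqref{eq:b} has two zeros in $[-h,0]$. In particular, all $b_k$ exist and are positive on $(-h,0]$. It also implies that \emph{flat solutions are trivial}. Indeed, if $G=1$, then
\[
\iint_{\Omega_h^*}|\nabla\phi|^2=\iint_{\Omega_h^*}\big(\gamma(\psi^\lambda+\phi)-\gamma(\psi^\lambda)\big)\phi\le\sup\gamma'\iint_{\Omega_h^*}\phi^2.
\]
Hence $\phi=0$, and then $q=0$ by \eqref{eq:strip}.

The stronger condition in the Main Theorem is
\begin{equation}\label{eq:strong}
\sup\gamma'<\pi^2/(4h^2)\quad\text{and}\quad\lambda_0\gamma'\text{ is non-decreasing}.
\end{equation}
For $\gamma\in C^2$, its second part reads $\lambda_0\gamma''\ge0$. The following lemma is a variational version of \cite[Proposition 4.3]{WW}.

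\begin{lemma}\label{lem:disp}
Assume \eqref{eq:strong}. On the half-line $\lambda\lambda_0>0$, the function $|\lambda|d_1(\lambda)$ is strictly increasing in $|\lambda|$.
\end{lemma}
\begin{proof}
If $u(-h)=0$, then $\int_{-h}^0u'^2\ge\frac{\pi^2}{4h^2}\int_{-h}^0u^2$. Therefore
\begin{equation}\label{eq:min}
b_k'(0)=\min_{u(-h)=0,\ u(0)=1}\int_{-h}^0\big(u'^2+(k^2\nu^2-\gamma'(\psi^\lambda))u^2\big)\,dy>0.
\end{equation}
The function $\partial_\lambda\psi^\lambda$ solves the differential equation in \eqref{eq:b} with $k=0$, and it vanishes at $y=0$ with slope $1$. Having no second zero, it is negative on $[-h,0)$. By \eqref{eq:strong}, $\gamma'(\psi^\lambda(y))$ is thus non-increasing in $|\lambda|$, and by \eqref{eq:min}, $b_1'(0)$ is non-decreasing in $|\lambda|$. The claim follows from
\[
|\lambda|d_1(\lambda)=|\lambda|b_1'(0)-g/|\lambda|+\gamma(0)\sgn\lambda_0.\qedhere
\]
\end{proof}

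\subsubsection*{Summary}
We can now complete the proof of the Main Theorem.

\begin{theorem}\label{thm:nodal}
Assume \eqref{eq:spec}, and let $\D\subset\mathfrak N$ be connected with $\xi_0\in\D$.
\begin{enumerate}[label=(\alph*)]
\item Every non-flat point of $\D$ has all the properties in Lemma \ref{lem:shape}. When \eqref{eq:nodal} holds, $\lambda_0f<0$ on $(0,L/2)\times(-h,0]$.
\item At every flat point of $\D$ we have $\psi=\psi^{\bar\lambda}$, where $\bar\lambda\lambda_0>0$ and $d_1(\bar\lambda)=0$.
\item Assume also \eqref{eq:weak} and the hypothesis of Theorem \ref{thm:global}. Then (a) and (b) apply to $\D=\overline\Cc$. In Theorem \ref{thm:global}, alternative (vi) does not occur, the self-intersections in (v) lie vertically above troughs, and (ii) requires $\bar\lambda\lambda_0>0$ and $d_1(\bar\lambda)=0$.
\item If in addition \eqref{eq:strong} holds, then $\xi_0$ is the only flat point of $\overline\Cc$. In particular, (ii) does not occur.
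\end{enumerate}
\end{theorem}
\begin{proof}
By (E3), $\mu_1=0$ at $\xi_0$. By Lemma \ref{lem:clopen}, $\mu_1=0$ on all of $\D$. The function $\psi_y(\cdot,0)$ never vanishes, so by connectedness it has the sign of $\lambda_0$ throughout $\D$. Now (a) follows from Lemma \ref{lem:shape} and \eqref{eq:ftop}.

At a flat point, \eqref{eq:nodal} fails, so Lemma \ref{lem:shape} forces $f=-\psi_x\equiv0$. Thus $\psi=\psi^{\bar\lambda}$ with $\bar\lambda=\psi_y(0)$, and (E3) gives (b).

Under \eqref{eq:weak}, nontrivial solutions are non-flat. The connected set $\Cc$ is not compact, so $\xi_0$ is not isolated in it. Hence $\overline\Cc$ is a connected subset of $\mathfrak N$. Its points are limits of admissible solutions, and its flat points are trivial. Therefore (a) and (b) imply (c). Finally, (d) follows from (b) and Lemma \ref{lem:disp}.
\end{proof}

\begin{remark}
\begin{enumerate}[label=(\alph*),leftmargin=*]
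\item The sets $\Cc_\pm$ of \cite{WW} are connected sets of non-flat limits of admissible solutions, and they accumulate at $\xi_0$. So Theorem \ref{thm:nodal}(a) applies to $\D=\Cc_\pm\cup\{\xi_0\}$ without \eqref{eq:weak}. Part (b) does not need \eqref{eq:weak} either. That case was left open in \cite[Remark 5.5]{WW}.
\item Suppose that $\xi_0$ is the only flat point of $\D$. The sign of $w(0)-w(L/2)$ then splits $\D\setminus\{\xi_0\}$ into two disjoint, relatively open parts. If $\D$ agrees near $\xi_0$ with a local bifurcation curve, each part contains one half of that curve. Each part is also connected, because a piece separated from the half-curve would be open and closed in $\D$. For $\D=\Cc$ the shift exchanges the two parts, so that each alternative occurs on both. This gives the statements on the two half-branches in \cite[Theorem 5.6]{WW}.
\item Under \eqref{eq:strong}, a suitable $\lambda_0$ of the given sign always exists. The function in Lemma \ref{lem:disp} runs from $-\infty$ to $\infty$, so $d_1$ has exactly one zero on the half-line and changes sign there. By \eqref{eq:min}, $d_k>d_1$ for $k\ge2$. Hence \eqref{eq:spec} and the hypotheses of Proposition \ref{prop:cross} hold at this zero. For affine $\gamma$ with $\gamma'\le0$, both signs are allowed.
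\end{enumerate}
\end{remark}

\appendix
\section{The abstract global bifurcation theorem}\label{app}
We use Rabinowitz's theorem \cite{Rab} in the following form.

\begin{theorem}\label{thm:rab}
Let $\X$ be a Banach space and $\mathcal U\subset\R\times\X$ an open set containing $(\lambda_0,0)$. Let $\M\in C^1(\mathcal U;\X)$ vanish at all points $(\lambda,0)\in\mathcal U$, and let each point of $\mathcal U$ have a neighborhood with relatively compact image. Suppose that $I-\M_u(\lambda,0)$ has an odd crossing number at $\lambda_0$. Let $\mathfrak S$ be the closure in $\mathcal U$ of
\[
\{(\lambda_0,0)\}\cup\{(\lambda,u)\in\mathcal U:u=\M(\lambda,u),\ u\ne0\}.
\]
Then the component of $(\lambda_0,0)$ in $\mathfrak S$ is not compact, or it contains a point $(\bar\lambda,0)$ with $\bar\lambda\ne\lambda_0$.
\end{theorem}

For a completely continuous $\M$ on all of $\R\times\X$, this follows from \cite[Theorem II.3.3]{Kiel}, which needs only that $\M_u(\lambda,0)$ exist and be continuous in $\lambda$. The version above reduces to that case. If the component is compact, multiply $\M$ by a Lipschitz cut-off that equals $1$ near the component and is supported in a neighborhood with relatively compact image. The component does not change, because a compact component of the locally compact space $\mathfrak S$ has arbitrarily small compact open neighborhoods in $\mathfrak S$.

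\end{document}
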